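\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\begin{document}

\title{A short proof of the classification of tight $2s$-designs with $s \geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $2s$-design on $v$ points is tight if it has exactly $\binom{v}{s}$ blocks. In 2023, Xiang completed the proof that the two Witt $4$-designs on $23$ points are the only nontrivial tight $2s$-designs with $s \geq 2$, by excluding all $s \geq 10$. His argument uses Dixon's identity, estimates and tables for prime gaps, and a large computer search. We give an elementary argument that needs none of these. For $s \geq 10$, one divisibility lemma gives $v \ll s^2$, while a Sturm comparison shows that no three gaps between consecutive intersection numbers are equal, which gives $v \gg s^3$. The constants are good enough for the two bounds to conflict for every $s \geq 10$. As in Xiang's proof, the cases $s \leq 9$ are taken from earlier work.
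\end{abstract}

\maketitle

\section{Introduction}

A \emph{$t$-$(v,k,\lambda)$ design} is a family $\mathcal B$ of $k$-subsets (\emph{blocks}) of a set of $v$ \emph{points}, such that any $t$ points lie in exactly $\lambda \geq 1$ blocks. It is \emph{nontrivial} if some $k$-subset is not a block. Extending inequalities of Fisher and Petrenjuk, Ray-Chaudhuri and Wilson \cite{RW} showed in 1975 that a nontrivial $2s$-design has at least $\binom{v}{s}$ blocks. The design is \emph{tight} when equality holds.

For $s = 1$, the tight designs are the symmetric designs. For $s \geq 2$, the classification took almost fifty years. The case $s = 2$ is due to Ito \cite{Ito}, Enomoto, Ito and Noda \cite{EIN} and Bremner \cite{Bremner}, and the case $s = 3$ to Peterson \cite{Peterson}. Bannai \cite{Bannai} proved finiteness for each $s \geq 5$. Dukes and Short-Gershman \cite{DS} excluded $5 \leq s \leq 9$, and Xiang \cite{X8} excluded $s = 4$. Finally, Xiang \cite{X} excluded all $s \geq 10$ and so obtained the following theorem.

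\begin{theorem}[Main result] \label{thm:main}
If $s \geq 2$, then every nontrivial tight $2s$-design is the Witt $4$-$(23,7,1)$ design or its complement, the Witt $4$-$(23,16,52)$ design.
\end{theorem}

This paper gives a new proof for $s \geq 10$, which is the whole range settled in \cite{X}, and uses no result of that paper. The earlier results for $2 \leq s \leq 9$ are quoted here just as they are there. Those for $4 \leq s \leq 9$ were obtained with computer assistance, and we do not reprove them.

\subsection{The Wilson polynomials}

The \emph{intersection numbers} of a design are the integers $|B \cap B'|$ for distinct blocks $B$ and $B'$. For a tight design they are the zeros of an explicit Hahn polynomial, the \emph{Wilson polynomial} \cite{Delsarte,RW}. Bannai's method approximates these zeros by those of a Hermite polynomial, whereas \cite{X8,X} exploit the integrality of the coefficients.

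In \cite{X}, two polynomial identities and Dixon's summation produce a small positive rational number with a bounded denominator, and hence an upper bound for $v$. A lower bound comes from prime gaps. These bounds conflict for $s \geq 288$. For $10 \leq s \leq 287$, a computer search covers the remaining values of $v$, up to about $1.5 \times 10^{10}$.

\subsection{Strategy and organization}

We keep Xiang's plan of bounding $v$ from both sides, and obtain each bound differently. Section~\ref{sec:wilson} records the two identities that we need for the Wilson polynomial.

Section~\ref{sec:upper} proves $v \ll s^2$. The idea of combining the integrality of the coefficients with that of the block counts, in order to bound the denominator of a small number, is Xiang's. Our Lemma~\ref{lem:div} is a relative of \cite[Section 2]{X}, but it is proved one prime at a time. This allows us to write down the small number directly as a product, so no summation identity is needed. Setting aside the factor of highest $p$-adic valuation in a product of consecutive integers is a familiar device of Erd\H{o}s.

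Section~\ref{sec:lower} proves $v \gg s^3$ without any reference to primes. The Wilson polynomial satisfies a second order difference equation, and Sturm comparison shows that no three gaps between consecutive zeros have the same length. As the gaps are integers, the zeros must be widely spread, and their variance then forces $v$ to be large. Sturm comparison is a classical tool for the spacing of zeros; see \cite{JT,Simon}, and see \cite{Levit} for the zeros of Hahn polynomials. Playing the integrality of differences of zeros against an analytic estimate is in the spirit of \cite{Bannai}.

Section~\ref{sec:proof} compares the two bounds.

\begin{notation}
We write $\rise{x}{m} := x(x+1)\cdots(x+m-1)$ and $\fall{x}{m} := x(x-1)\cdots(x-m+1)$, with empty products equal to $1$. The set of integers in $[a,b]$ is $[a,b]_{\Z}$. Once a prime $p$ is fixed, $\val$ denotes the $p$-adic valuation.
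\end{notation}

\section{Identities for the Wilson polynomial}
\label{sec:wilson}

In Sections~\ref{sec:wilson}--\ref{sec:lower}, we fix a nontrivial tight $2s$-$(v,k,\lambda)$ design with $s \geq 10$. We use two standard facts on designs. First, nontriviality implies $2s < k < v - 2s$. Second, for $i + j \leq 2s$, the number of blocks that contain $i$ given points and avoid $j$ other given points is
\begin{equation} \label{eq:lambda}
	\lambda_{i,j} = \binom{v}{s} \frac{\fall{k}{i}\, \fall{(v-k)}{j}}{\fall{v}{i+j}}.
\end{equation}
In particular, the complementary design is also a nontrivial tight $2s$-design, so we may assume $k \leq v - k$. Put
\[
	x := k - s, \qquad y := v - k - s, \qquad n := x + y = v - 2s.
\]
Then $s < x \leq y$. The Wilson polynomial, normalized to be monic, is
\begin{equation} \label{eq:P}
	P(z) := \sum_{i=0}^{s} (-1)^i \alpha_i\, \fall{z}{s-i},
	\qquad \text{where} \qquad
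	\alpha_i := \binom{s}{i} \frac{\rise{x}{i}\, \rise{(x+1)}{i}}{\rise{(n+1)}{i}}.
\end{equation}

\begin{theorem}[Delsarte \cite{Delsarte}, Ray-Chaudhuri and Wilson \cite{RW}; see also {\cite[Section 1]{DS}}] \label{thm:zeros}
The design has exactly $s$ intersection numbers $z_1 < \dots < z_s$, and $P(z) = \prod_{i=1}^s (z - z_i)$.
\end{theorem}

Thus every $z_i$ lies in $[0,k-1]_{\Z}$. Since the falling factorials form a basis of $\Z[z]$ over $\Z$, every $\alpha_i$ is an integer, as was observed in \cite{X8}.

The first identity is the difference equation of the Hahn polynomials. Let
\[
	\theta := s(v-s), \qquad b(z) := (k-z)(k-z-1), \qquad c(z) := z(z+v-2k), \qquad a(z) := b(z) + c(z) - \theta.
\]

\begin{lemma} \label{lem:diff}
We have
\begin{equation} \label{eq:diff}
	b(z) P(z+1) + c(z) P(z-1) = a(z) P(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $(Tf)(z) := b(z)\bigl(f(z+1) - f(z)\bigr) - c(z)\bigl(f(z) - f(z-1)\bigr)$. Then
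\[
	T \fall{z}{j} = j \fall{z}{j-1} \bigl( b(z) - (z-j+1)(z+v-2k) \bigr) = -j(v-j) \fall{z}{j} + j(k-j)(k-j+1) \fall{z}{j-1}.
\]
Hence $TP = -\theta P$ is equivalent to $i(n+i)\alpha_i = (s-i+1)(x+i-1)(x+i)\alpha_{i-1}$ for $i \in [1,s]_{\Z}$, which holds by \eqref{eq:P}.
\end{proof}

The second identity gives the variance of the zeros; compare \cite{Bannai,Peterson}. Let $\bar z$ be their mean, and let
\[
	u := \frac{xy}{n+1}, \qquad \delta := \frac{u(u+1)}{(s+1)(n+2)}.
\]

\begin{lemma} \label{lem:var}
We have
\[
	\sum_{i=1}^s (z_i - \bar z)^2 = \frac{s(s^2-1)}{12}(1 + 12\delta)
	\qquad \text{and} \qquad
	n > 16(s+1)\delta.
\]
\end{lemma}

\begin{proof}
Write $\alpha_1 = s r_1$ and $\alpha_2 = \binom{s}{2} r_2$. By \eqref{eq:P}, the first two elementary symmetric functions $e_1, e_2$ of the zeros exceed those of $0, 1, \dots, s-1$ by $\alpha_1$ and $\binom{s-1}{2}\alpha_1 + \alpha_2$, respectively. Therefore
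\[
	\sum_{i=1}^s (z_i - \bar z)^2 = \frac{s-1}{s} e_1^2 - 2e_2 = \frac{s(s^2-1)}{12} + s(s-1)(r_1 + r_1^2 - r_2).
\]
Since $u + 1 = (x+1)(y+1)/(n+1)$, substituting the values of $r_1$ and $r_2$ gives
\[
	r_1 + r_1^2 - r_2 = \frac{x(x+1)y(y+1)}{(n+1)^2(n+2)} = (s+1)\delta.
\]
This proves the identity. The last fraction is at most $n^2(n+2)/(16(n+1)^2) < n/16$, because $4xy \leq n^2$ and $4(x+1)(y+1) \leq (n+2)^2$.
\end{proof}

\section{An upper bound for $v$}
\label{sec:upper}

The goal of this section is to show that the numbers $n+1, \dots, n+s$ share so many prime factors with $x, x+1, \dots$ and $y, y+1, \dots$ that $n$ cannot be large.

\subsection{A divisibility lemma}

Let
\[
	M := \prod_{\text{prime } p \leq s} p^{2\lfloor \log_p s \rfloor - 1}.
\]
We use Kummer's theorem in the following form: $\val \binom{i+j}{i}$ is the number of \emph{carries} of $i+j$, that is, of integers $t \geq 1$ with $(i \bmod p^t) + (j \bmod p^t) \geq p^t$.

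\begin{lemma} \label{lem:div}
For every $d \in [1,s]_{\Z}$, the number $n + d$ divides $M \cdot x(x+1)\cdots(x+d)$.
\end{lemma}

\begin{proof}
Fix a prime $p$, and let $L := \lfloor \log_p s \rfloor$. Then $\val M = \max\{2L-1, 0\} \geq L$. Let $e := \val(n+d)$, and choose $\mu \in [0,d]_{\Z}$ such that $f := \val(x+\mu)$ is maximal. We may assume $f < e$, since otherwise there is nothing to prove.

\smallskip
\noindent \textbf{Case 1}: $f > L$.

Let $\nu := d - \mu$. Then $y + \nu = (n+d) - (x+\mu)$ also has valuation $f$. As $p^f > s$, we get $\val(x+\mu+i) = \val(y+\nu+i) = \val i$ for $i \in [1,s]_{\Z}$. By \eqref{eq:lambda},
\[
	\lambda_{s-\mu+1,\, s-\nu} = \frac{(x+\mu) \cdot \rise{(x+\mu+1)}{s-\mu} \cdot \rise{(y+\nu+1)}{s-\nu}}{s! \cdot (n+d) \cdot \rise{(n+d+1)}{s-d}}
\]
is an integer. Since $(s-d)!$ divides $\rise{(n+d+1)}{s-d}$, Legendre's formula gives
\[
	e - f \leq \val \frac{(s-\mu)!\,(s-\nu)!}{s!\,(s-d)!}
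	= \sum_{t=1}^{L} \left( \Bigl\lfloor \frac{s-\mu}{p^t} \Bigr\rfloor + \Bigl\lfloor \frac{s-\nu}{p^t} \Bigr\rfloor - \Bigl\lfloor \frac{s}{p^t} \Bigr\rfloor - \Bigl\lfloor \frac{s-d}{p^t} \Bigr\rfloor \right).
\]
Each summand is at most $1$, because $(s-\mu) + (s-\nu) = s + (s-d)$. Hence $e \leq f + L$, which suffices.

\smallskip
\noindent \textbf{Case 2}: $f \leq L$.

We have $\rise{x}{d}\,\rise{(x+1)}{d} = \rise{x}{d+1}\,\rise{(x+1)}{d-1}$, and $(d-1)!$ divides $\rise{(n+1)}{d-1}$. So \eqref{eq:P} gives
\begin{equation} \label{eq:case2}
	e \leq \val \rise{x}{d+1} + \val \binom{s}{d} + \val \binom{x+d-1}{d-1} - \val \alpha_d.
\end{equation}
Every carry $t$ of $d + (s-d)$ satisfies $t \leq L$. If $t$ is a carry of $x + (d-1)$, then $p^t$ divides one of $x+1, \dots, x+d-1$, so again $t \leq f \leq L$. As $\val \alpha_d \geq 0$, we are done unless $L \geq 1$ and both binomial coefficients in \eqref{eq:case2} have valuation exactly $L$. In that situation it suffices to show $\val \alpha_d \geq 1$.

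Now $t = 1$ is a carry of both sums. Let $r := d \bmod p$ and $d' := d + p - r$. The first carry shows that $r \geq 1$ and $d' \leq s$. The second shows that $p$ divides $x + i$ for some $i \in [1, r-1]_{\Z}$, so $p$ divides none of $x+d, \dots, x+d'$. Moreover, $\val \binom{s}{d'} \leq L - 1$, because $p$ divides $d'$. Taking valuations in
\[
	\frac{\alpha_{d'}}{\binom{s}{d'}} = \frac{\alpha_d}{\binom{s}{d}} \prod_{j=d}^{d'-1} \frac{(x+j)(x+j+1)}{n+j+1}
\]
and using $\val \alpha_{d'} \geq 0$, we obtain $-(L-1) \leq \val \alpha_d - L$, as required.
\end{proof}

\subsection{A small quotient}

Let $A := \lceil (s+1)/2 \rceil$, $B := \lfloor (s+1)/2 \rfloor$ and $\gamma_d := s + 1 - d = A + B - d$. Define
\[
	U := \prod_{i=0}^{A-1} (x+i)^{A-i} \prod_{j=0}^{B-1} (y+j)^{B-j},
	\qquad
	W := \prod_{d=1}^{s} (n+d)^{\gamma_d},
	\qquad
	K := M^s \prod_{j=1}^{s-1} j!.
\]
The exponents are chosen so that, whenever $i + j = d$, those of $x+i$ and $y+j$ in $U$ add up to at least that of $n+d$ in $W$.

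\begin{proposition} \label{prop:int}
The number $KU/W$ is a positive integer.
\end{proposition}

\begin{proof}
Fix a prime $p$, let $L := \lfloor \log_p s \rfloor$, and choose $d \in [1,s]_{\Z}$ such that $e := \val(n+d)$ is maximal. For each $i \in [0,d]_{\Z}$, the number $\gcd(x+i, n+d)$ divides both $x+i$ and $y+d-i$. Hence
\begin{equation} \label{eq:U}
	\val U \geq \gamma_d \sum_{i=0}^{d} \min\{\val(x+i), e\} \geq \gamma_d (e - \val M).
\end{equation}
The second inequality is clear if one of the minima equals $e$, and is Lemma~\ref{lem:div} otherwise.

For $j \in [1,s]_{\Z}$ with $j \neq d$, the choice of $d$ gives $\val(n+j) \leq \val(j-d) \leq L$. Hence
\begin{equation} \label{eq:W}
	\val W \leq \gamma_d (e - L) + \sum_{t=1}^{L} \sum_{\substack{1 \leq j \leq s \\ j \equiv d \ (\mathrm{mod}\ p^t)}} \gamma_j.
\end{equation}
Since $\gamma_j$ is positive and decreasing in $j$, each inner sum is largest for the residue class of $1$. The double sum is therefore at most
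\[
	sL + \sum_{j=2}^{s} \gamma_j \val(j-1) = sL + \val \prod_{j=1}^{s-1} j!.
\]
Subtracting \eqref{eq:U} from \eqref{eq:W}, and using $\gamma_d(\val M - L) \leq s(\val M - L)$, we get $\val W - \val U \leq \val K$.
\end{proof}

\begin{theorem} \label{thm:upper}
Let $\Delta := \lfloor (s+1)(s-3)/4 \rfloor$ and $N := \lfloor (s+2)^2/4 \rfloor$. Then $n^{\Delta} < K/2^{N}$.
\end{theorem}

\begin{proof}
We have $(x+i)(y+i) \leq (n/2+i)^2$ and $x + i \leq n/2 + i$, so
\[
	U \leq \prod_{0 \leq i \leq s/2} \left( \frac{n+2i}{2} \right)^{s+1-2i} = 2^{-N} n^{s+1} \prod_{\substack{1 \leq d \leq s \\ d \text{ even}}} (n+d)^{\gamma_d}.
\]
The sum of $\gamma_d$ over the odd $d \in [1,s]_{\Z}$ is $\lfloor (s+1)^2/4 \rfloor = \Delta + s + 1$. Thus $U/W < 2^{-N} n^{-\Delta}$, while $U/W \geq 1/K$ by Proposition~\ref{prop:int}.
\end{proof}

\subsection{An explicit form of the bound}

The only estimate on primes that we quote is Hanson's elementary inequality $\mathrm{lcm}(1, \dots, s) < 3^s$ \cite{Hanson}.

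\begin{corollary} \label{cor:upper}
If $s \leq 15$, then $n < 15 s^2$. If $s \geq 16$, then $n < 30 s^2$.
\end{corollary}

\begin{proof}
For $s \leq 15$, we evaluate the bound of Theorem~\ref{thm:upper}.
\[
\begin{array}{c|cccccc}
	s & 10 & 11 & 12 & 13 & 14 & 15 \\ \hline
	\Delta & 19 & 24 & 29 & 35 & 41 & 48 \\
	N & 36 & 42 & 49 & 56 & 64 & 72 \\
	M & 30240 & 332640 & 332640 & 4324320 & 4324320 & 4324320 \\
	\ln \prod_{j<s} j! < {} & 49.0 & 64.1 & 81.6 & 101.6 & 124.2 & 149.3 \\
	\ln n < {} & 6.70 & 7.29 & 6.91 & 7.47 & 7.17 & 6.85
\end{array}
\]
This suffices, since $\ln(15 s^2)$ exceeds $7.3$ for $s = 10$ and exceeds $7.5$ for $s \geq 11$.

Let $s \geq 16$. The quotient $M/\mathrm{lcm}(1, \dots, s)$ is the product of $p^{\lfloor \log_p s \rfloor - 1} \leq s/2$ over the primes $p \leq \sqrt{s}$, of which there are at most $(\sqrt{s}+1)/2$. Hence
\[
	\frac{\ln M}{s} < \ln 3 + \frac{(\sqrt{s}+1)\ln(s/2)}{2s} < 1.43,
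\]
because the middle expression is decreasing for $s \geq 16$. Next, $(s-t)\ln t$ is concave in $t$ and vanishes at $t = 1$ and $t = s$, so
\[
	\ln \prod_{j=1}^{s-1} j! = \sum_{i=1}^{s} (s-i) \ln i \leq \int_1^s (s-t) \ln t \, dt < \frac{s^2}{2} \ln s - \frac{3s^2}{4} + s.
\]
As $N \geq s^2/4 + s$, it follows that
\[
	\ln(K/2^N) < \frac{s^2}{2} \ln s + 0.507 s^2 + 0.31 s < \frac{s^2}{4}(2 \ln s + 2.12).
\]
Since $\Delta \geq (s^2 - 2s - 4)/4$, Theorem~\ref{thm:upper} yields
\[
	\ln n < 2 \ln s + 2.12 + \frac{2 \ln s + 2.12}{s} \cdot \frac{2s^2+4s}{s^2-2s-4}.
\]
Both fractions are decreasing for $s \geq 16$, and at $s = 16$ their product is less than $1.26$. Finally, $2.12 + 1.26 < \ln 30$.
\end{proof}

\section{A lower bound for $v$}
\label{sec:lower}

We call the $s-1$ positive integers $z_{i+1} - z_i$ the \emph{gaps}. This section uses only Theorem~\ref{thm:zeros} and the two identities of Section~\ref{sec:wilson}.

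\subsection{No three gaps are equal}

\begin{lemma} \label{lem:sign}
We have $z_1 \geq 1$, and every gap is at least $2$. If $z \in [0,k-1]_{\Z}$ and $P(z) \neq 0$, then $a(z) \geq 0$.
\end{lemma}

\begin{proof}
We have $P(0) = \pm\alpha_s \neq 0$, and $c(z) > 0$ for $z \geq 1$. If $P$ vanished at two consecutive positive integers, then \eqref{eq:diff} would make it vanish at each smaller integer down to $0$, which is impossible. For the last claim, all zeros of $P$ are integers, so $P(z \pm 1)/P(z) \geq 0$. Since $b(z), c(z) \geq 0$, \eqref{eq:diff} gives $a(z) \geq 0$.
\end{proof}

For an integer $g \geq 3$, define the polynomials
\[
	Q(z) := b(z)\,c(z+1), \qquad R(z) := a(z)\,a(z+1), \qquad F_g(z) := 4\cos^2(\pi/g)\, Q(z) - R(z).
\]
The next lemma is the form of Sturm comparison that we need.

\begin{lemma} \label{lem:sturm}
If $z_{i+1} - z_i = g \geq 3$, then $F_g$ takes both a nonnegative value and a nonpositive value on $[z_i+1, z_{i+1}-2]_{\Z}$.
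\end{lemma}

\begin{proof}
On $I := [z_i+1, z_{i+1}-1]_{\Z} \subseteq [2,k-2]_{\Z}$, the polynomials $b$ and $c$ are positive and $P$ has constant sign. As $|I| \geq 2$, \eqref{eq:diff} shows that $a$ is positive on $I$ as well. Consider the matrix indexed by $I$ whose only nonzero entries are $b(z)/a(z)$ at $(z,z+1)$ and $c(z)/a(z)$ at $(z,z-1)$. By \eqref{eq:diff}, it fixes the positive vector $(|P(z)|)_{z \in I}$, so its spectral radius is $1$.

Conjugating by a diagonal matrix makes it symmetric, with entries $\sqrt{Q(z)/R(z)}$ at $(z,z+1)$ and $(z+1,z)$. The adjacency matrix of the path on $g-1$ vertices has spectral radius $2\cos(\pi/g)$, and the spectral radius of a nonnegative matrix is monotone in its entries. Hence
\[
	2\cos(\pi/g) \min_z \sqrt{Q(z)/R(z)} \leq 1 \leq 2\cos(\pi/g) \max_z \sqrt{Q(z)/R(z)},
\]
where $z$ ranges over $[z_i+1, z_{i+1}-2]_{\Z}$.
\end{proof}

To compare $Q$ with $R$, put $S(z) := b(z) + c(z+1)$. Then
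\begin{equation} \label{eq:h}
\begin{aligned}
	a(z) &= S(z) - h_1(z), & h_1(z) &:= \theta + v - 2k + 2z + 1, \\
	a(z+1) &= S(z) - h_2(z), & h_2(z) &:= \theta + 2k - 2z - 2.
\end{aligned}
\end{equation}

\begin{proposition} \label{prop:twice}
No three gaps are equal.
\end{proposition}

\begin{proof}
If $z_{i+1} - z_i = 2$, then $a(z_i+1) = 0$ by \eqref{eq:diff}. As $a$ is quadratic, at most two gaps equal $2$.

Let $g \geq 3$. By Lemma~\ref{lem:sturm}, each gap equal to $g$ gives a real zero of $F_g$ in $[z_i+1, z_{i+1}-2]$, and these intervals are disjoint. So it suffices to show that $F_g$ is strictly concave on $J := [z_1+1, z_s-2]$. By \eqref{eq:h},
\[
	4Q - R = (h_1+h_2) S - h_1 h_2 - \bigl(b(z) - c(z+1)\bigr)^2.
\]
Here $h_1 + h_2 = 2\theta + v - 1$ is constant, and $b(z) - c(z+1)$ is linear with slope $-(v+1)$. Hence $4Q - R$ is quadratic, with leading coefficient $2(2\theta+v-1) + 4 - (v+1)^2 = 1 - n^2$.

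By Lemma~\ref{lem:sign}, every point of $[z_1+1, z_s-1]$ lies in an interval of length at most $2$ at whose endpoints $a \geq 0$. Since $a'' = 4$, we have $a \geq -2$ on $[z_1+1, z_s-1]$. So on $J$,
\[
	R''(z) = 4a(z) + 4a(z+1) + 2a'(z)\bigl(a'(z) + 4\bigr) \geq -24.
\]
Now $F_g = \cos^2(\pi/g)(4Q - R) - \sin^2(\pi/g) R$, where $\cos^2(\pi/g) \geq 1/4$ and $n > 2s \geq 20$. Therefore $F_g'' \leq (1-n^2)/2 + 24 < 0$ on $J$.
\end{proof}

\subsection{The smallest gap}

From now on, $g$ denotes the smallest gap, and $w := 3(s-3)/16$. Note that $w \geq 21/16$. We bound $\delta$ from below and from above in terms of $g$.

\begin{lemma} \label{lem:spread}
We have $1 + 12\delta \geq (g+w)^2$.
\end{lemma}

\begin{proof}
For $i \leq s/2$, the difference $z_{s+1-i} - z_i$ is a sum of $m := s+1-2i$ gaps. By Proposition~\ref{prop:twice}, it is at least
\[
	mg + \sum_{j=0}^{m-1} \lfloor j/2 \rfloor \geq m \Bigl( g + \frac{m-2}{4} \Bigr).
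\]
Also $(z_i - \bar z)^2 + (z_{s+1-i} - \bar z)^2 \geq \frac12 (z_{s+1-i} - z_i)^2$. Summing over the positive $m \in \{s-1, s-3, \dots\}$, we have
\[
	\sum_m m^2 = \frac{s(s^2-1)}{6}, \qquad \sum_m m^3 \geq \frac{s^2(s^2-2)}{8} \geq \frac{3s-1}{4} \sum_m m^2.
\]
So the mean of $(m-2)/4$ with weights $m^2$ is at least $w$. By convexity,
\[
	\sum_{i=1}^s (z_i - \bar z)^2 \geq \frac12 \sum_m m^2 \Bigl( g + \frac{m-2}{4} \Bigr)^2 \geq \frac{s(s^2-1)}{12} (g+w)^2,
\]
and Lemma~\ref{lem:var} completes the proof.
\end{proof}

\begin{lemma} \label{lem:three}
We have $g \geq 3$.
\end{lemma}

\begin{proof}
Suppose that $z_{i+1} - z_i = 2$, and let $z := z_i + 1$. Then $z$ is a root of $a$, and the other root is $z' := 2k - (v+1)/2 - z$. Lemma~\ref{lem:sign} gives $a(z-2) \geq 0$. This forces $z' \geq z - 2$, that is, $k - z \geq (v-3)/4$. Hence $\theta = b(z) + c(z) \geq (v-3)(v-7)/16$, so
\[
	0 \geq (v-3)(v-7) - 16\theta = (v-s)(v - 15s - 10) + (s-3)(s-7).
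\]
Thus $v < 15s + 10$, and $n < 13(s+1)$. But Lemmas~\ref{lem:var} and~\ref{lem:spread} give
\[
	n > \tfrac43 (s+1) \bigl( (2+w)^2 - 1 \bigr) > 13(s+1). \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:mingap}
We have $\delta \leq 1/\sin^2(\pi/g)$.
\end{lemma}

\begin{proof}
We may assume $\delta > 1$. By Lemmas~\ref{lem:sturm} and~\ref{lem:three}, there is a $z \in [2,k-3]_{\Z}$ with
\begin{equation} \label{eq:edge}
	R(z) \leq 4\cos^2(\pi/g)\, Q(z).
\end{equation}
Let $m_1 \leq m_2$ be the two positive numbers $b(z)$ and $c(z+1)$. In terms of $t := k - z - 1$, they are $t(t+1)$ and $(k-t)(v-k-t)$. On $[0,k]$ the first expression increases and the second decreases, and they agree at $t_0 := k(v-k)/(v+1)$. Hence $m_2 \geq t_0(t_0+1)$. Since $v \geq n$,
\[
	\frac{t_0}{v+1} = \frac{v^2 - (y-x)^2}{4(v+1)^2} \geq \frac{n^2 - (y-x)^2}{4(n+1)^2} = \frac{u}{n+1}.
\]
In particular $t_0 \geq u$, and so
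\[
	m_2 \geq \frac{(v+1)\,u(u+1)}{n+1} \geq (s+1)(v+1)\,\delta.
\]
On the other hand, $h_1(z)$ and $h_2(z)$ are at most $\theta + v \leq (s+1)(v+1) \leq m_2/\delta$. By \eqref{eq:h}, each of $a(z)$ and $a(z+1)$ is therefore at least
\[
	m_1 + (1 - 1/\delta)\, m_2 \geq 2\sqrt{(1 - 1/\delta)\, Q(z)}.
\]
So $R(z) \geq 4(1 - 1/\delta)\, Q(z)$, and \eqref{eq:edge} gives $\sin^2(\pi/g) \leq 1/\delta$.
\end{proof}

\begin{theorem} \label{thm:lower}
We have $n > 3s^2(s-5)$.
\end{theorem}

\begin{proof}
The function $1/\sin^2 t - 1/t^2$ increases on $(0,\pi)$ and is less than $1/2$ at $t = \pi/3$. Hence Lemmas~\ref{lem:spread}--\ref{lem:mingap} give
\[
	(g+w)^2 \leq 1 + 12 \Bigl( \frac{g^2}{\pi^2} + \frac12 \Bigr) < 7 + 1.22\, g^2.
\]
The function $\varphi(t) := (t+w)^2 - 1.22\, t^2 - 7$ is concave. Since $w \geq 21/16$, both $\varphi(3) = (3+w)^2 - 17.98$ and $\varphi(7w) = 4.22\, w^2 - 7$ are positive. As $g \geq 3$ and $\varphi(g) < 0$, we must have $g > 7w$. Now Lemma~\ref{lem:spread} gives $1 + 12\delta > 64 w^2 = \frac94 (s-3)^2$, and Lemma~\ref{lem:var} gives
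\[
	n > 16(s+1)\delta > (s+1) \bigl( 3(s-3)^2 - \tfrac43 \bigr) > 3s^2(s-5). \qedhere
\]
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The nontrivial tight $4$-designs are the two Witt designs \cite{Ito,EIN,Bremner}. There is no nontrivial tight $2s$-design for $s = 3$ \cite{Peterson}, for $s = 4$ \cite{X8}, or for $s \in [5,9]_{\Z}$ \cite{DS}.

Suppose that one exists with $s \geq 10$. By Theorem~\ref{thm:lower}, $v - 2s > 3s^2(s-5)$. The right side is at least $15s^2$, and is at least $33s^2$ if $s \geq 16$. This contradicts Corollary~\ref{cor:upper}.
\end{proof}

\end{document}
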